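\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title[Ancient solutions to the $k$-Yamabe flow]{On the classification of ancient solutions to the $k$-Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete, locally conformally flat, admissible ancient solutions to the $k$-Yamabe flow in dimensions $n\le 2k$. Nothing is assumed about symmetry, curvature bounds or behavior at infinity. For $n<2k$ the solutions are shrinking spherical space forms. For $n=2k$ there are exactly three simply connected ones: the round sphere, the rotationally symmetric steady soliton, and a new compact solution of King--Rosenau type. This extends the classification of ancient Ricci flows on surfaces to every even dimension. The proof combines nonlinear potential theory, reflections and a comparison principle adapted to the steady soliton.
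\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C18, 53E99, 35K55, 35B53}

\section{Introduction and main results}

Let $M$ be a connected manifold of dimension $n\ge3$ and let $1\le k\le n$. For a metric $g$ on $M$, let $\sigma_k(g)$ be the $k$-th elementary symmetric function of the eigenvalues of $g^{-1}A_g$, where
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}\,g\Big)
\]
is the Schouten tensor. The metric is \emph{admissible} if these eigenvalues lie in the cone $\Gamma_k^+=\{\sigma_1,\dots,\sigma_k>0\}$. On admissible metrics the \emph{$k$-Yamabe flow}
\begin{equation}\label{flow}
\partial_tg=-\sigma_k^{1/k}(g)\,g
\end{equation}
is parabolic. Below, a solution always means a smooth admissible solution. It is \emph{ancient} if it is defined on an interval $(-\infty,T)$, and \emph{eternal} if $T=\infty$. Ancient solutions are the models for singularities. Since the flow preserves the conformal class, the models obtained by zooming in on a point of a fixed conformal manifold are locally conformally flat.

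On surfaces the Yamabe flow is the Ricci flow, and its ancient solutions are known. By work of Daskalopoulos, Hamilton and Sesum \cite{DHS}, Daskalopoulos and Sesum \cite{DS1} and Chu \cite{Chu}, a complete, simply connected, non-flat ancient solution with bounded curvature is a round sphere, the cigar soliton, or the King--Rosenau solution \cite{King,Ros}.

For $k=1$ and $n\ge3$ there is no such finite list. The locally conformally flat gradient solitons of positive curvature were classified in \cite{DS2}, and families of other ancient solutions on the sphere were found in \cite{DPKS,DPS,CKM}. See \cite{SR} for recent work on their classification.

For $k\ge2$ the theory has concentrated on closed manifolds and forward time. Guan and Wang \cite{GW1} proved convergence of a logarithmic variant of \eqref{flow}, and Ge, Wang and Wei \cite{GWW} recently obtained second derivative estimates that apply to \eqref{flow} itself. The study of singularity models was begun by Espinal and S\'aez \cite{ES}, who analyzed the rotationally symmetric gradient solitons on $\RR^n$. They found steady solitons exactly when $n\ge2k$, and a continuum of complete shrinking solitons when $n>2k$. To our knowledge, for $k\ge2$ no classification of ancient solutions has been available, nor any conformally flat example other than solitons.

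We settle the classification in the range $n\le2k$, which by \cite{ES} is the whole range in which a finite list is possible. In the critical dimension $n=2k$, where $\sigma_k$ is a multiple of the Chern--Gauss--Bonnet integrand, the list contains a solution that is not a soliton.

\begin{thm}[Existence of a King--Rosenau type solution for $n=2k$]\label{thm:exist}
Let $n=2k\ge4$. There is an ancient solution $\hat g(t)$, $t<\hat T$, to \eqref{flow} in the standard conformal class of $\Sn$, with positive sectional curvature and isometry group $O(n)\times\mathbb Z_2$. After rescaling, it converges to a round sphere as $t\to\hat T$, and near each pole it converges to the steady soliton as $t\to-\infty$.
\end{thm}

Our main result says that the picture is then the same as on surfaces.

\begin{thm}[Classification of ancient solutions for $n=2k$]\label{thm:main}
Let $n=2k\ge4$. Up to isometry, translation in time and parabolic scaling, every complete locally conformally flat ancient solution to \eqref{flow} is one of the following:
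\begin{enumerate}
\item the shrinking round $\Sn$ or $\mathbb{RP}^n$;
\item the rotationally symmetric steady soliton on $\RR^n$;
\item the solution $\hat g$ on $\Sn$, or its antipodal quotient on $\mathbb{RP}^n$.
\end{enumerate}
\end{thm}

In particular, the steady soliton of \cite{ES} is the only eternal solution in this class, hence the only possible model in this class for a type II singularity. Below the critical dimension only the round solutions remain.

\begin{thm}[Rigidity of ancient solutions for $n<2k$]\label{thm:rigid}
Let $3\le n<2k$. Every complete locally conformally flat ancient solution to \eqref{flow} is a shrinking spherical space form.
\end{thm}

The shrinkers on $\RR^n$ found in \cite{ES} for $n\le2k$ do not appear in these lists, because the decay rates obtained there make them incomplete. We do not treat the case $n>2k$.

The proof has two parts. In the first we show that a non-round solution looks like a cylinder along a sequence $t_j\to-\infty$, and deduce rotational symmetry by Ye's reflection method \cite{Ye}. In place of curvature bounds we use the fact, exploited by Ma and Qing \cite{MQ}, that nonnegative Ricci curvature makes the conformal exponent $n$-superharmonic.

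In the second part we classify the radial solutions. The uniqueness proof of \cite{DHS} relies on the explicit form of the King--Rosenau solution, and proofs for related flows \cite{ADS,BCN} rely on precise backward asymptotics. We need neither. To each point we attach the speed $\gamma$ of the steady soliton that is tangent to the solution there, and we prove a maximum principle for $\gamma_1^{1/k}-\gamma_2^{1/k}$ that requires no growth condition as $t\to-\infty$. Uniqueness then follows from an intersection argument in the spirit of \cite{An}.

\subsubsection*{Organization of this paper}
Section \ref{sec:prelim} contains background material and Section \ref{sec:local} the local estimates. Rotational symmetry and Theorem \ref{thm:rigid} are proved in Section \ref{sec:sym}. In Section \ref{sec:radial} we study the radial flow and classify the non-compact solutions. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}, and the proof of Theorem \ref{thm:main} is completed in Section \ref{sec:unique}.

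\section{Preliminaries}\label{sec:prelim}

From now on $3\le n\le2k$. Put $f=\binom nk^{-1/k}\sigma_k^{1/k}$. On $\Gamma_k^+$ this function is concave and homogeneous of degree one, and its derivative $f^{ij}$ is positive definite. Moreover $\cT:=\sum f^{ii}\ge1$, and $f^{ij}B_{ij}\ge0$ for $B\in\overline{\Gamma_k^+}$.

Let $F=f(2g^{-1}A_g)$, so that $F=1$ on the unit sphere. After multiplying time by a constant, the flow is $\partial_tg=-2Fg$. If $g=e^{2\xi}g_*$, then
\begin{equation}\label{conf}
A_g=A_{g_*}-\nabla^2\xi+d\xi\otimes d\xi-\tfrac12|\nabla\xi|^2g_*,\qquad \xi_t=-F=-2e^{-2\xi}f(g_*^{-1}A_g).
\end{equation}
Solutions decrease in time. Since $\Gamma_k^+$ is convex, the difference of two solutions $\xi$ solves a linear parabolic equation, so the comparison principle holds. We will compare with the shrinking spheres
\begin{equation}\label{sphere}
(a-8\lambda t)(1+\lambda|x|^2)^{-2}|dx|^2 .
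\end{equation}

\begin{pro}[\cite{GVW}; \cite{Zhu,CH}]\label{pro:top}
If $n\le2k$, admissible metrics have $\Ric>0$. A complete locally conformally flat manifold with $\Ric>0$ is conformal to $\RR^n$ or to a spherical space form.
\end{pro}

Passing to the universal cover, we may thus assume that $M=\Sn$ (the \emph{compact case}) or $M=\Sn\setminus\{P\}$ (the \emph{non-compact case}), with the standard conformal structure. The time $t=0$ will be an arbitrary time at which the solution exists. We write
\[
g=e^{2u}g_0=e^{2v}|dx|^2=e^{2w}(ds^2+g_{\mathbb S^{n-1}}),\qquad x=e^s\theta,
\]
where $g_0$ is the unit round metric and $x$ is a stereographic coordinate. Positivity of $R_g$, $\Ric(\nabla v,\nabla v)$ and $\Ric(\partial_s,\partial_s)$ gives
\begin{equation}\label{super}
\Delta_{g_0}u\le\tfrac n2,\qquad \Delta v\le0,\qquad \operatorname{div}(|\nabla v|^{n-2}\nabla v)\le0,\qquad (n-1)w_{ss}+\Delta_\theta w\le0 .
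\end{equation}
By the last inequality, $\min_\theta w$ is a concave function of $s$.

If $w$ depends only on $s$, we put $p=w_s$ and $m=1-p^2$. The eigenvalues of $2g^{-1}A_g$ are then $e^{-2w}m$, with multiplicity $n-1$, and $-e^{-2w}(2w_{ss}+m)$. Hence
\begin{equation}\label{radialF}
F^k=e^{-2kw}m^{k-1}\Big(-\frac{2k}n\,w_{ss}-\frac{2k-n}n\,m\Big).
\end{equation}

\begin{lem}\label{lem:end}
In the non-compact case, place $P$ at $s=-\infty$. Then $\mu(s)=\min_\theta w$ is non-increasing. In particular $u\to+\infty$ at $P$.
\end{lem}
\begin{proof}
Otherwise concavity gives $\mu\le C+\kappa s$ with $\kappa>0$. The function $e^{(n-2)v/2}$ is superharmonic, and the weak Harnack inequality with exponent $\frac2{n-2}$ gives $\int_{[s,s+1]\times\mathbb S^{n-1}}e^w\le Ce^{\mu(s)}$. So some ray ending at $P$ has finite length, contrary to completeness.
\end{proof}

It follows that the inequalities \eqref{super} hold across $P$ in the sense of potential theory, with $u(P)=+\infty$. If $\bar u$ is the mean of $u$ on $(\Sn,g_0)$, Green's formula gives
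\begin{equation}\label{mean}
\bar u-C(n)\le\min u\le\bar u .
\end{equation}

\begin{lem}\label{lem:good}
Let $v$ be as above on $B_R$ and let $\nu(r)=\min_{|x|\le r}v$. Then $\nu$ is a concave non-increasing function of $\log r$. For each $r<R/2$ there is $r'\in[r/2,r]$ with
\[
\max_{|x|=r'}v\le\nu(2r)+C(n)\big(\nu(r/2)-\nu(2r)\big).
\]
\end{lem}
\begin{proof}
The minimum is attained on $|x|=r$, so concavity follows from that of $\min_\theta w$. Let $\varphi=\log(v-\nu(2r)+\eps)$. The logarithmic Caccioppoli inequality for positive $n$-superharmonic functions \cite{HKM} states that $\int_{B_r}|\nabla\varphi|^n\le C(n)$. Choose $r'$ with $r\int_{|x|=r'}|\nabla\varphi|^n\le C(n)$. Morrey's inequality on this $(n-1)$-sphere bounds the oscillation of $\varphi$ on it by $C(n)$. Now let $\eps\to0$.
\end{proof}

Finally we recall two known results on the sphere. A bar over $F$ or $F^k$ denotes the mean with respect to $dv_g$.

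\begin{pro}[\cite{Vi,BV}; \cite{Vi,LL}]\label{pro:known}
On the conformal class of $(\Sn,g_0)$:
\begin{enumerate}
\item there is a functional $\mathcal E$, bounded on $C^2$-bounded sets of $u$, with first variation
\[
\delta\mathcal E=\Vol(g)^{\frac{2k-n}n}\int(F^k-\overline{F^k})\,\delta u\,dv_g;
\]
\item every smooth admissible metric with constant $F$ is round.
\end{enumerate}
\end{pro}

The functional $\mathcal E$ is scale invariant. It is also M\"obius invariant. Indeed, $\mathcal E(\Phi^*g)-\mathcal E(g)$ has zero first variation in $g$, so it defines a homomorphism from the M\"obius group to $\RR$, and this group is generated by involutions.

\section{Local estimates}\label{sec:local}

We begin with estimates that follow from comparison with spheres.

\begin{lem}\label{lem:cap}
Let $e^{2v}|dx|^2$ be a solution on $\bar B_r$ and let $0<\eps\le1$. Suppose that at $t=0$ we have $v\le\Lambda$ on $B_r$ and $v\le\Lambda_0$ on $\partial B_r$. Then $v\le\Lambda_0+\eps$ on $B_r$ for $t\ge e^{2\Lambda}r^2/\eps$.
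\end{lem}
\begin{proof}
We may assume $\Lambda_0<\Lambda$. Compare with \eqref{sphere} for $\lambda=\eps/r^2$ and $a=(1+\eps)^2e^{2\Lambda}$, up to the time at which $a-8\lambda t=(1+\eps)^2e^{2\Lambda_0}$. Afterwards use $v_t<0$.
\end{proof}

\begin{lem}\label{lem:equi}
The solutions with $|v|\le\Lambda$ on $B_2\times[0,t_1]$ are equicontinuous on $B_1\times[t',t_1]$ for each $t'>0$.
\end{lem}
\begin{proof}
Move the origin to a point of $B_1$ and define $\nu$ at a time $t_0$. For small $r$ put $\delta=1/|\log r|$ and $\tau=e^{2\Lambda}r^2/\sqrt\delta$. By concavity, the slope of $\nu$ with respect to the logarithm of the radius is at least $-4\Lambda\delta$ at radii below $\sqrt r$. Lemmas \ref{lem:good} and \ref{lem:cap} give $v\le\nu(r)+C\sqrt\delta$ on $B_{r/2}$ for $t\ge t_0+\tau$.

On the other hand, with $\lambda=4\Lambda\delta/r^2$ we have on $B_{\sqrt r}$
\[
v(x,t_0)\ge\nu(r)-4\Lambda\delta\log_+(|x|/r)\ge\nu(r)-\log(1+\lambda|x|^2),
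\]
and the right side is less than $-\Lambda$ on $\partial B_{\sqrt r}$. Comparison with \eqref{sphere} gives $v\ge\nu(r)-C\sqrt\delta$ on $B_r$ for $t\le t_0+2\tau$. So the oscillation of $v$ on $B_{r/2}\times[t_0+\tau,t_0+2\tau]$ is at most $C\sqrt\delta$.
\end{proof}

The next estimate is a parabolic version of the Bernstein argument of \cite{GW2}.

\begin{lem}\label{lem:grad}
Let $g_*$ be a flat metric or, if $n=2k$, a round cylinder, and let $\Omega'\Subset\Omega$. Suppose that $e^{2\xi}g_*$ is a solution with $|\xi|\le\eps$ on $\Omega\times[0,1]$, where $\eps$ is small. Then $|\nabla\xi|^2\le C\eps$ on $\Omega'$ at $t=1$, with $C$ independent of $\xi$ and $\eps$.
\end{lem}
\begin{proof}
Put $G=|\nabla\xi|^2$, $Q=f^{ij}\xi_i\xi_j$ and
\[
\cL=\tfrac12e^{2\xi}\partial_t-f^{ij}\nabla_i\nabla_j+2f^{ij}\xi_i\nabla_j-\cT\,\nabla\xi\cdot\nabla .
\]
By homogeneity $f=-f^{ij}\xi_{ij}+Q-\frac12\cT G+f^{ij}(A_{g_*})_{ij}$. The tensor $A_{g_*}$ is parallel and lies in $\overline{\Gamma_k^+}$, so the last term is between $0$ and $C\cT$. From \eqref{conf} and its derivative we get
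\[
\cL\xi\le Q-\tfrac12\cT G,\qquad
\cL G\le4fG-2f^{ij}\xi_{il}\xi_{jl}+C\cT G\le4QG+C\cT G .
\]
In the last step we discarded $-2f^{ij}(\xi_{il}+G\delta_{il})(\xi_{jl}+G\delta_{jl})$.

Let $\varphi(\xi)=-\frac14\log(2\eps-\xi)$ and let $\zeta$ be a cutoff function in space and time. At a positive maximum of $\zeta^2Ge^{\varphi}$,
\[
0\le(4+\varphi'+2\varphi'^2-\varphi'')Q-\tfrac12\varphi'\cT G+C\cT(\zeta^{-2}+\zeta^{-1}G^{1/2}).
\]
Since $\varphi''=4\varphi'^2$ and $\varphi'\ge1/(12\eps)$, the first term is nonpositive and $\zeta^2G\le C\eps$ at this point. The weight $e^\varphi$ varies by a factor of at most $3^{1/4}$.
\end{proof}

The last estimate is close to one in \cite{GWW}. We need it to be independent of the initial curvature.

\begin{lem}\label{lem:C2}
If a solution on $\Sn\times[0,t_1]$ satisfies $|u|+|\nabla u|\le\Lambda$, then $|\nabla^2u|\le C(\Lambda)(1+1/t)$.
\end{lem}
\begin{proof}
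We compute with the evolving metric. Put $S=2A_g$, $\sigma=\operatorname{tr}S$ and $\cL=\partial_t-2f^{ij}\nabla_i\nabla_j$. Since $k\ge2$, we have $|S|\le\sigma\le\sqrt n|S|$. The tensor $S$ is Codazzi and satisfies
\[
\partial_tS=2\nabla^2F,\qquad \Delta S=\nabla^2\sigma+\tfrac12(nS^2-|S|^2g).
\]
Concavity of $f$ and the inequality $F^2\le\cT f^{ij}(S^2)_{ij}$ give
\[
\cL\sigma\le nf^{ij}(S^2)_{ij}-\cT|S|^2+2F\sigma\le3nf^{ij}(S^2)_{ij}-\tfrac12\cT|S|^2 .
\]
Next, $\nabla^2u=-\frac12S+\frac12g_0-du\otimes du+\frac12|\nabla u|^2g$ and $u_t=-F$. In $\cL|\nabla u|^2$ the terms containing $\nabla F$ cancel by the Codazzi equation, and
\[
\cL|\nabla u|^2\le-f^{ij}(S^2)_{ij}+C\cT(1+|S|).
\]
As $\cT\ge1$, the maximum principle applied to $t(\sigma+3n|\nabla u|^2)$ proves the claim.
\end{proof}

\section{Rotational symmetry and proof of Theorem \ref{thm:rigid}}\label{sec:sym}

In this section $g(t)$ is a complete ancient solution on $\Sn$ or $\Sn\setminus\{P\}$.

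\subsection{Rescaled sequences}
Let $t_j\to-\infty$ and let $\Phi_j$ be M\"obius transformations, equal to the identity in the non-compact case. Define
\[
g_j(t)=e^{2u_j}g_0=z_j^{-1}\Phi_j^*g(t_j+z_jt),\qquad0\le t\le T_j:=|t_j|/z_j,
\]
with $z_j>0$ chosen so that $\bar u_j(0)=0$.

For $y\in\Sn$ take the stereographic coordinate centered at $y$, so that $v_j=u_j+\log\frac2{1+|x|^2}$. Let $\nu_{j,y}(r)$ be the function of Lemma \ref{lem:good} at time $0$. It is concave in $\log r$ and bounded below by $-C-\log(1+r^2)$, so its slope lies in $[-2,0]$. It is bounded at $r=1$ by \eqref{mean}. It is equicontinuous in $y$, because balls with nearby centers are nested after a small change of radius. We may therefore assume that $\nu_{j,y}(r)\to\nu_y(r)$ locally uniformly in $(y,r)$.

Call $y$ \emph{singular} if $\nu_y(r)+\log r$ is non-increasing, and let $\Sigma$ be the closed set of singular points. In the non-compact case $P\in\Sigma$, by Lemma \ref{lem:end}.

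\begin{lem}\label{lem:regular}
Let $\Omega\Subset\Sn\setminus\Sigma$ and $\delta>0$. Then $u_j\le C$ on $\Omega\times[\delta,T_j]$ for large $j$.
\end{lem}
\begin{proof}
Take a compact neighborhood $\Omega'$ of $\bar\Omega$ that avoids $\Sigma$. By concavity and compactness there are $\kappa\in(0,1)$ and $C$ such that $\nu_{j,y}(r)\le C+(\kappa-1)\log r$ for $y\in\Omega'$, small $r$ and large $j$.

Let $\Lambda$ be large and $r=e^{-(1+\kappa)\Lambda}$. Lemma \ref{lem:good} gives a sphere around $y$, of radius at most $r$, on which
\[
v_j\le C+(1-\kappa^2)\Lambda\le\Lambda-2
\]
at time $0$, and hence at all later times. If $u_j\le\Lambda$ within distance $2r$ of $y$ at time $t$, Lemma \ref{lem:cap} then gives $u_j(y)\le\Lambda-1$ at time $t+4e^{-2\kappa\Lambda}$.

Start from an integer bound for $u_j(\cdot,0)$ on $\Omega'$, which may depend on $j$, and lower it one unit at a time until a fixed integer $\Lambda_1$ is reached. This takes time at most $\sum_{\Lambda>\Lambda_1}4e^{-2\kappa\Lambda}$ and shrinks the domain by at most $\sum_{\Lambda>\Lambda_1}2e^{-\Lambda}$. Both sums are small when $\Lambda_1$ is large.
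\end{proof}

\begin{lem}\label{lem:persist}
If $\Sigma\ne\emptyset$ and $T'>0$, then $u_j\ge-C$ for $t\le\min(T',T_j)$ and large $j$.
\end{lem}
\begin{proof}
Use cylindrical coordinates with a singular point at $s=-\infty$. There is $C_0$ such that, for each $L$ and all large $j$,
\[
w_j(s,\theta,0)>-C_0-\operatorname{dist}(s,[-L,0]).
\]
Let $\chi$ be smooth and concave, with $\chi(s)=s$ for $s\le-1$ and $\chi=0$ for $s\ge1$. For $t\le T'$ put
\[
\underline w=-C_0-t+\chi(s+L-Nt)+\chi(-s-Nt),\qquad L=2NT'+2 .
\]
This defines smooth metrics on $\Sn$, which lie below $g_j$ at $t=0$. At each point at most one of the two $\chi$ terms is nonzero.

At a first point of contact with $g_j$ the barrier is admissible, and its value of $F$ is at least $-\underline w_t$. By \eqref{radialF} this implies
\[
1+N\chi'\le e^{2(C_0+T'+1)}(2|\chi''|)^{1/k}.
\]
Since $\chi''$ vanishes wherever $\chi'$ does, this is false for large $N$. So there is no contact.
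\end{proof}

\subsection{Reflections}\label{sec:reflect}
For a round ball $B\subset\Sn$ with $P\notin\bar B$, let $\iota_B$ be the inversion in $\partial B$, and consider the property
\begin{equation}\label{refl}
g\le\iota_B^*g\quad\text{on }B .
\end{equation}
The two metrics agree on $\partial B$, and the second tends to infinity at $\iota_B(P)$, locally uniformly in time. By the comparison principle, \eqref{refl} is preserved by the flow, as in \cite{Ye}.

Let $g_*$ be $g_0$ with $B$ smaller than a hemisphere, or a flat or cylindrical metric with poles outside $\bar B$. Then $\log(\iota_B^*g_*/g_*)$ is positive in $B$ and has nonzero normal derivative on $\partial B$. For the cylinder, note that it is the geometric mean of two flat metrics. Consequently \eqref{refl} holds for every metric that is sufficiently $C^1$-close to $g_*$ away from the poles and sufficiently large near them.

\subsection{Wide solutions}
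We call $g(t)$ \emph{wide} if there are $c>0$ and $t_j$, $\Phi_j$ as above with $\Phi_j^*g(t_j)\ge c|t_j|g_0$. Otherwise we call it \emph{narrow}.

\begin{pro}\label{pro:wide}
A wide solution is a shrinking round sphere.
\end{pro}
\begin{proof}
We have $z_j\ge c|t_j|$, so $T_j\le1/c$. Also $g_j(T_j)=z_j^{-1}\Phi_j^*g(0)$, so $\min u_j(\cdot,T_j)\to-\infty$; in the compact case this follows by looking at the volume. Lemma \ref{lem:persist} shows that $\Sigma=\emptyset$. In particular $M=\Sn$.

By \eqref{mean} and comparison with a sphere, there is $\delta>0$ such that $T_j\ge8\delta$ and $u_j\ge-C$ for $t\le4\delta$. By Lemma \ref{lem:regular}, $u_j\le C$ for $t\ge\delta$. Lemma \ref{lem:equi} allows us to apply Lemma \ref{lem:grad} on small balls after rescaling, so $|\nabla u_j|\le C$ on $[2\delta,4\delta]$. Lemma \ref{lem:C2} then bounds $u_j$ in $C^2$ on $[3\delta,4\delta]$.

Along the flow,
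\[
\frac d{dt}\mathcal E=-\Vol^{\frac{2k-n}n}\int(F^k-\bar F^k)(F-\bar F)\,dv_g\le-\Vol^{\frac{2k-n}n}\int|F-\bar F|^{k+1}dv_g .
\]
By its invariance, $\mathcal E(g(t))$ is bounded along a sequence of times tending to $-\infty$, so it has a finite limit there. Hence there are $t_j'\in[3\delta,4\delta]$ at which $F(g_j)-\bar F(g_j)\to0$ in $L^{k+1}$. Passing to a subsequence, $\bar F(g_j(t_j'))\to F_\infty$, and $u_j(\cdot,t_j')\to u_\infty$ in $C^1$ and weakly-$*$ in $C^{1,1}$.

In stereographic coordinates $F^k$ is a linear combination of minors of $D^2v$, with coefficients that depend on $v$ and $Dv$. Minors are weakly continuous, so $F(u_\infty)=F_\infty$ almost everywhere. By convexity the eigenvalues of the limit lie in $\overline{\Gamma_k^+}$. Bony's maximum principle at a maximum of $u_\infty$ gives $F_\infty>0$. The equation is therefore uniformly elliptic and concave, and $u_\infty$ is smooth by the Evans--Krylov theory \cite{CC}. By Proposition \ref{pro:known} the limit is round. After composing the $\Phi_j$ with a fixed M\"obius transformation, $u_\infty$ is constant.

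Fix $t$ and $\eps>0$. By Subsection \ref{sec:reflect}, for large $j$ the metric $\Phi_j^*g(t)=e^{2u}g_0$ satisfies \eqref{refl} for all balls of radius $\frac\pi2-\eps$. Differentiating \eqref{refl} at $\partial B$ shows that the outer normal derivative of $u$ is at least $-\tan\eps$. Every unit vector is the outer normal of such a ball, so $|\nabla u|\le\tan\eps$. Thus $g(t)$ is a uniform limit of round metrics, and is round.
\end{proof}

\subsection{Narrow solutions}

\begin{pro}\label{pro:narrow}
If $g(t)$ is narrow, then $n=2k$, and $w=w(s,t)$ in suitable fixed cylindrical coordinates. Moreover $w_s(0,t)\to0$ along a sequence of times tending to $-\infty$.
\end{pro}
\begin{proof}
By \eqref{mean}, the decreasing function $z(t)=e^{2\bar u(t)}$ is $o(|t|)$. We claim that for each $j\ge2$ there is $t_j\le-j$ with
\[
t_j+jz(t_j)\le0,\qquad z\big(t_j+jz(t_j)\big)\ge(1-1/j)\,z(t_j).
\]
To see this, take $t$ with $t+j^2z(t)\le-j$ and iterate the map $t\mapsto t+jz(t)$. If the second inequality always failed, the iterates would stay below $-j$ while $z$ tended to zero. This contradicts $z\ge z(0)$.

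Form $g_j$ with these $t_j$ and with $\Phi_j=\mathrm{id}$. Then $T_j\ge j$. Since $u_j$ decreases in time,
\begin{equation}\label{static}
\sup_{0\le t\le j}\|u_j(\cdot,t)-u_j(\cdot,0)\|_{L^1}\to0,\qquad u_j\ge-C\quad\text{for }t\le j .
\end{equation}
The set $\Sigma$ is not empty. Otherwise Lemma \ref{lem:regular} and comparison with a sphere would bound $T_j$.

\smallskip
\emph{Case 1: $\Sigma$ is one point.} Place it at $x=\infty$, and let $\nu$ be the limit function centered at $x=0$. Fix $R$. By Lemma \ref{lem:good} and the slope bound, $v_j\le\nu(R)+C(n)$ on a sphere of radius between $R/2$ and $R$. By Lemma \ref{lem:regular}, $v_j(\cdot,1)$ is bounded above on $B_R$. So Lemma \ref{lem:cap} gives $v_j(0,t)\le\nu(R)+C(n)+1$ at a time $t$ independent of $j$.

By \eqref{static}, $\nu$ is bounded below. Being concave in $\log r$, it is constant. The weak Harnack inequality now shows that $v_j(\cdot,0)$ converges to a constant in $L^1_{\rm loc}$. The limit metric $g_*$ is flat.

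\smallskip
\emph{Case 2: $\Sigma$ has at least two points.} Place two of them, including $P$ if it is present, at $s=\pm\infty$. The concave functions $\min_\theta w_j(\cdot,0)$ are locally bounded, and a subsequence converges. The limit is bounded below on $\RR$, because both ends are singular. So it is constant. By the weak Harnack inequality for the last operator in \eqref{super}, $w_j(\cdot,0)$ converges to that constant in $L^1_{\rm loc}$. The limit metric $g_*$ is a round cylinder, and there are no other singular points.

\smallskip
In both cases, \eqref{static} and Lemmas \ref{lem:regular} and \ref{lem:equi} show that $g_j\to g_*$ locally uniformly on $(\Sn\setminus\Sigma)\times[1,2]$. A smooth locally uniform limit of admissible metrics has eigenvalues in $\overline{\Gamma_k^+}$, as one sees by touching $u_j$ from below with small perturbations of the limit. By \eqref{radialF}, Case 2 therefore forces $n=2k$.

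Lemma \ref{lem:grad} now gives $g_j(2)\to g_*$ in $C^1_{\rm loc}(\Sn\setminus\Sigma)$. Near $y\in\Sigma$ the functions $u_j(\cdot,2)$ are large, by this convergence and the minimum principle. By Subsection \ref{sec:reflect}, $g(t)$ satisfies \eqref{refl} for every $t$ and every ball with $\bar B\cap\Sigma=\emptyset$. By continuity, \eqref{refl} holds on both sides of every hypersphere that contains $\Sigma$. So $g(t)$ is invariant under the inversions in all such hyperspheres.

In Case 1 this makes $g(t)$ flat, contradicting $F>0$. In Case 2 it is the asserted symmetry, and the last claim follows from the $C^1$ convergence.
\end{proof}

Propositions \ref{pro:top}, \ref{pro:wide} and \ref{pro:narrow} prove Theorem \ref{thm:rigid}.

\section{Analysis of the radial flow}\label{sec:radial}

From now on $n=2k$ and all metrics are rotationally symmetric.

\subsection{Formulation in terms of the slope}
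We place a pole of $M$ at $s=-\infty$ and call it the \emph{tip}. Since $\Ric>0$, we have $w_{ss}<0$. The slope $p=w_s$ decreases from the value $1$ at the tip. It tends to $-1$ in the compact case, and stays positive in the non-compact case. Put
\[
K=me^{-2w},\qquad h=m/|w_{ss}|,\qquad\omega(t)=\sup_sw(s,t).
\]
The tangential and radial sectional curvatures are $K$ and $K/h$, and \eqref{radialF} becomes
\begin{equation}\label{F}
F=Kh^{-1/k},\qquad\text{or equivalently}\qquad d(m^k)=F^k\,d(e^{nw}).
\end{equation}
Conversely, a radial metric with $K,h>0$ is admissible. The function $p$ has nondegenerate extrema at the poles, so smooth radial functions on $M$ are smooth functions of $p$. At the poles $h=1$.

Let $w^*(p,t)=\max_s(w-ps)$. Then $w^*_t=-F$, $w^*_{pp}=h/m$ and $w=w^*-pw^*_p$. In the variables $(p,t)$, with $\beta=F-pF_p$, we obtain
\begin{equation}\label{evol}
K_t=2\beta K,\qquad h_t=-mF_{pp},\qquad F_t=\frac{mF}{kh}F_{pp}+2\beta F .
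\end{equation}

For a compact narrow solution, $w\ge\omega-|s-s_0|$, where $s_0$ is the maximum point of $w$. So $g(t)$ dominates a round metric of radius $e^\omega/2$. Since also $(e^{2\omega})'=-2h(0,t)^{-1/k}$, we have
\begin{equation}\label{thin}
e^{2\omega(t)}=o(|t|),\qquad\limsup_{t\to-\infty}h(0,t)=\infty .
\end{equation}

For a non-compact ancient solution, $\lim_{s\to\infty}p$ is nonnegative, and it is non-increasing in $t$ because $w_t<0$. By Proposition \ref{pro:narrow} it is zero. The convergence is locally uniform in $t$, by Dini's theorem.

The next lemma is an estimate of B\'enilan--Crandall type \cite{BC}.

\begin{lem}\label{lem:mono}
Every complete radial ancient solution satisfies $\beta\ge0$. On $\Sn$ the condition $\beta\ge0$ is preserved by the flow.
\end{lem}
\begin{proof}
The condition says that $p/F$ is non-increasing in $s$. By translation and scale invariance, the functions $p$, $F$ and $1+2(t-t_*)F$ solve the linearized flow on $M$. Hence
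\[
\psi=\frac p{1+2(t-t_*)F}
\]
solves, for $t\ge t_*$, a linear parabolic equation with no zeroth order term. At $t=t_*$ it is decreasing in $s$.

Consider $\psi(s_2,t)-\psi(s_1,t)-\eps(t-t_*)$ for $s_1\le s_2$ and $t$ in a compact interval. If its supremum is positive, it is attained at two distinct values $s_1<s_2$, possibly poles of $M$. In the non-compact case this uses $0<\psi\le p\to0$. These values give a local minimum and a local maximum of $\psi$, so the time derivative there is negative, a contradiction. Thus $\psi$ stays non-increasing. Multiply by $2(t-t_*)$ and let $t_*\to-\infty$. For the second claim, apply the same argument to $p/F$.
\end{proof}

\subsection{The steady soliton and the function $\gamma$}
For $0<p\le1$ define
\[
\eta=n\int_p^1(1-r^2)^{k-1}r^{1-k}dr,\qquad J=\eta\,p^{k-2}m^{-k},\qquad\cM=\eta^{1-\frac1k}p^{k-3}m^{1-k}=J^{1-\frac1k}p^{-\frac2k}.
\]
As $p$ decreases from $1$ to $0$, $\eta$ increases from $0$ to $\infty$. We regard $\cM$ as a function of $\eta$. The substitution $r^{-2}-1=\tau m/p^2$ gives
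\[
J=k\int_0^1\tau^{k-1}\big(\tau+(1-\tau)p^2\big)^{-\frac k2-1}d\tau .
\]
So $J$ is smooth on $(0,1]$ and decreasing in $p$, with $J(1)=1$. Since $d\log\eta/d\log p=-n/(mJ)$, it follows that
\begin{equation}\label{M}
\frac{d\log\cM}{d\log\eta}\ge\frac m{k^2}.
\end{equation}

On the region $p>0$ we use $(w,t)$ as coordinates and set
\[
\gamma=e^{-2w}\eta^{1/k}=KJ^{\frac1k}p^{\frac2k-1},\qquad G=\gamma^k,\qquad X=\frac{G_w}{nG}.
\]
Near the tip, $\gamma$ is a smooth even function of $e^w$. Its value at the tip is $\gamma^\circ(t)=K(1,t)$.

The level sets of $w$ move with velocity $V=s_t=F/p$. By \eqref{F}, $V^k=d\eta/d(e^{nw})$. Hence
\begin{equation}\label{V}
V^k=G+\frac{G_w}n,\qquad1+X=\frac1{p^2hJ},\qquad\Big(\frac1p\Big)_t=V_w .
\end{equation}
Differentiating the first identity and using the third, we find
\begin{equation}\label{G}
\cA\,G_t=G_{ww}+nG_w,\qquad\cA=ke^{2w}\cM(\eta)(1+X)^{1-\frac1k}.
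\end{equation}

If $\gamma$ is a constant $a>0$, then $V=a$ and $w=w(s-at)$. So the first order equation
\begin{equation}\label{soliton}
\eta(w_s)=a^ke^{nw}
\end{equation}
defines a complete admissible steady soliton on $\RR^n$, unique up to scaling. It is smooth at the tip because \eqref{soliton} makes $m$ a smooth function of $e^{2w}$. This is the steady soliton of \cite{ES}. In general, $\gamma$ is the speed of the soliton that has the same values of $w$ and $p$.

For an ancient solution, Lemma \ref{lem:mono} says that $V_w\ge0$. So $\eta$ is a convex function of $e^{nw}$ that vanishes at $0$, and by \eqref{V} it is non-decreasing in time. Therefore
\begin{equation}\label{gmono}
\gamma_w\ge0,\qquad\gamma_t\ge0,\qquad\gamma\ge\gamma^-:=\lim_{t\to-\infty}\gamma^\circ(t)\ge0 .
\end{equation}
We set $\gamma=\infty$ for $w\ge\omega(t)$.

\subsection{A lower bound at the tip}
The quantity
\[
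\Theta(W,a)=ke^{2W}\cM(a^ke^{nW})
\]
plays the role of the diffusion time across $\{w\le W\}$ on the soliton of speed $a$. It increases from $0$ to $\infty$ with $W$.

\begin{lem}\label{lem:lower}
For each $N>0$ there is $\eps>0$ with the following property. Suppose that an ancient solution satisfies $\gamma(W,t_*)\ge a$, where $t_*<0$ and $\Theta(W,a)\le N|t_*|$. If $0\le b<\min(a,\gamma^\circ(t_*))$, then
\[
\gamma^\circ(t_*/2)^k\ge b^k+\eps(a^k-b^k).
\]
\end{lem}
\begin{proof}
Let $r=e^{w-W}$. Then $G_{ww}+nG_w=r^2\Delta G$, where $\Delta$ is the radial Laplacian of $\RR^{n+2}$. On $r\le1$ and $t_*<t\le0$ put
\[
E=(a^k-b^k)e^{-2\mu}\cosh(\mu r),\qquad\mu=\Big(\frac{\Lambda|t_*|}{t-t_*}\Big)^k\ge1,\qquad\Lambda=4kN+1 .
\]
By \eqref{gmono}, $G>b^k+E$ on $r=1$ and for $t$ near $t_*$. Since $b^k+E<a^k$, contact can occur only in a compact region on which $p$ is bounded away from $0$.

At a first point of contact, $\eta\le a^ke^{nW}$ and $X\le\mu$. Moreover $\Delta G\ge\Delta E\ge\mu^2E$ and $G_t\le E_t\le2|\mu'|E$. Then \eqref{G} gives
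\[
\mu^2\le N|t_*|(2\mu)^{1-\frac1k}\cdot2|\mu'|\le\frac{4kN}\Lambda\mu^2,
\]
which is false. So $G>b^k+E$ throughout. Evaluate this at $r=0$ and $t=t_*/2$.
\end{proof}

\begin{cor}\label{cor:level}
Let $a>\gamma^-$ and $N>0$, and define $W(t)$ by $\Theta(W(t),a)=N|t|$. Then $\gamma(W(t),t)<a$ for all sufficiently negative $t$.
\end{cor}
\begin{proof}
Otherwise apply Lemma \ref{lem:lower} along a sequence $t_*\to-\infty$, with $b\uparrow\gamma^-$, or with $b=0$ if $\gamma^-=0$. This gives $\lim_{t\to-\infty}\gamma^\circ>\gamma^-$.
\end{proof}

\subsection{A comparison principle on infinite time intervals}
The following lemma is the main tool for uniqueness. Its localization is modeled on the local estimates for fast diffusion of Herrero and Pierre \cite{HP}. We count the tip as the point $w=-\infty$.

\begin{lem}\label{lem:comp}
Let $\gamma_1$ come from an ancient solution. Let $\gamma_2$ be a nonnegative constant, or come from an ancient solution with $h\ge1$. Let $U$ be a relatively open subset of $[-\infty,\infty)\times(-\infty,0]$ such that $\gamma_1,\gamma_2$ are finite on $\bar U$ and $\gamma_1\le\gamma_2$ on the relative boundary of $U$. Assume that $\gamma_1^-\le\gamma_2^-$ or that $\bar U$ is compact. Then $\gamma_1\le\gamma_2$ in $U$.
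\end{lem}
\begin{proof}
By \eqref{G}, the function $Y=\gamma^{1/k}$ satisfies
\[
\cA Y_t=\cN(Y):=Y_{ww}+nY_w+(k^2-1)\frac{Y_w^2}Y,\qquad X=\frac{kY_w}{2Y}.
\]
The operator $\cN$ is subadditive on positive functions.

\smallskip
\emph{Step 1.} Let $E>0$ satisfy $E_w\ge0$ and be independent of $w$ near the tip. Suppose that $Y_1$ touches $Y_2+E$ from below, for the first time, at a point of $U$. We claim that at this point
\begin{equation}\label{touch}
\cA_1E_t\le\cN(E),
\end{equation}
where at the tip both sides are first divided by $e^{2w}$.

This is immediate if $\gamma_2$ is constant. Otherwise
\[
\cA_1(Y_{2,t}+E_t)\le\cN(Y_1)\le\cA_2Y_{2,t}+\cN(E).
\]
Since $Y_{2,t}\ge0$, it suffices to show that $\cA_1\ge\cA_2$. Put $\lambda=Y_1/Y_2>1$ and $\vartheta=X_2/(1+X_2)$, and let $m_2$ be the value of $m$ for the second solution. Since $\eta_1=\lambda^{k^2}\eta_2$, inequality \eqref{M} gives $\cM(\eta_1)\ge\lambda^{m_2}\cM(\eta_2)$. Since $X_1\ge X_2/\lambda$,
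\[
\frac{1+X_1}{1+X_2}\ge1-\vartheta+\frac\vartheta\lambda\ge\lambda^{-\vartheta}.
\]
Finally, \eqref{V} and $h_2J_2\ge1$ give $0\le\vartheta=1-p_2^2h_2J_2\le m_2$. Hence $\cA_1\ge\cA_2$.

If $\bar U$ is compact, take $t_*<0$ earlier than $\bar U$ and $E=\delta(2-t/t_*)$. Then \eqref{touch} is impossible, and we let $\delta\to0$.

\smallskip
\emph{Step 2.} Suppose that $\gamma_1^-\le\gamma_2^-$. Put $Y^-=(\gamma_1^-)^{1/k}$, fix $\delta>0$, and define $a$ and $\eps$ by
\[
a=(Y^-+\delta/2)^k,\qquad ae^{2\eps}=(Y^-+\delta)^k .
\]
Let $\zeta$ be smooth and non-decreasing on $(-\infty,0)$, with $\zeta=1$ on $(-\infty,-\eps]$ and $\zeta(w)=w^{-4}$ near $0$. Then $\cN(\zeta)\le C\zeta^{3/2}$. Given $N$ and $t_*$, define $W$ by $\Theta(W,a)=N|t_*|$, and put
\[
E=\delta\,(2-t/t_*)\,\zeta(w-W),\qquad w<W,\quad t_*\le t\le0 .
\]
If $|t_*|$ is large, Corollary \ref{cor:level} gives $Y_1<Y^-+\delta/2<Y_2+E$ at $t=t_*$. Also $E\to\infty$ as $w\to W$.

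Suppose that there is a first point of contact in $U$. By \eqref{touch} it satisfies $w>W-\eps$. There $Y_1\ge Y^-+\delta\zeta$, so
\[
\eta_1\ge a^ke^{nW}\Big(\frac{Y^-+\delta\zeta}{Y^-+\delta}\Big)^{k^2}.
\]
For large $|t_*|$ we have $m\ge\frac12$ whenever $\eta\ge a^ke^{nW}$. So \eqref{M} and $X_1\ge0$ give $\cA_1\ge cN|t_*|\zeta^{1/2}$, where $c>0$ does not depend on $N$ or $t_*$. Then \eqref{touch} yields $cN\zeta^{3/2}\le2C\zeta^{3/2}$, which is false if $N$ was chosen large.

Hence $Y_1\le Y_2+2\delta$ on $U\cap\{w\le W-\eps,\ t\ge t_*\}$. Let $t_*\to-\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The non-compact case}

\begin{pro}\label{pro:noncompact}
A complete radial ancient solution on $\RR^n$ is a steady soliton \eqref{soliton}.
\end{pro}
\begin{proof}
For $t_1<t_2$, the equation and Jensen's inequality give
\[
0\le\int_S^{S+1}\big(e^{2w(s,t_1)}-e^{2w(s,t_2)}\big)ds\le2\int_{t_1}^{t_2}p(S,t)^{1/k}dt,
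\]
and the right side tends to $0$ as $S\to\infty$. So $\omega$ does not depend on $t$, and Corollary \ref{cor:level} shows that $\omega=\infty$. Apply Lemma \ref{lem:comp} on the whole domain, with $\gamma_2$ equal to the constant $\gamma^-$. Together with \eqref{gmono} it gives $\gamma\equiv\gamma^-$.
\end{proof}

\section{Existence of the compact solution (proof of Theorem \ref{thm:exist})}\label{sec:exist}

Integrating \eqref{F} from the tip gives
\begin{equation}\label{KF}
K(p)^{-k}=m^{-k}\int_p^1nr(1-r^2)^{k-1}F(r)^{-k}dr .
\end{equation}
For $p\ge0$ the right side is a weighted mean of $F^{-k}$ over $[p,1]$.

Conversely, let $F$ be smooth, positive and even on $[-1,1]$. Define $K$ by \eqref{KF}, and put $h=(K/F)^k$, $s=-\int_0^ph/m$ and $e^{2w}=m/K$. Then $w_s=p$, the functions $K$ and $h$ are smooth and positive, and $h(\pm1)=1$. So we obtain a smooth admissible metric on $\Sn$ with the prescribed $F$.

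\subsection{Approximate solutions}
For small $\eps$, start the flow from the metric with $F=(\eps^2+p^2)^{1/2}$. This function is even and convex, and has $\beta\ge0$. Evenness is preserved by uniqueness, and $\beta\ge0$ by Lemma \ref{lem:mono}. With $a=mF/(kh)$, the function $Z=F_{pp}$ satisfies
\begin{equation}\label{Z}
Z_t=aZ_{pp}+2(a_p-pF)Z_p+(a_{pp}-6pF_p)Z .
\end{equation}
At $p=\pm1$ we have $a=0$, and the coefficient of $Z_p$ has the sign of $-p$. So the maximum principle holds with no boundary condition, and convexity is preserved.

Write $F(0)$ and $F(1)$ for the values at $p=0$ and $p=1$, and put $\rho=F(1)/F(0)$. On $[0,1]$ the functions $F$ and $K$ are non-decreasing, $\beta$ is non-increasing, and
\begin{equation}\label{bounds}
\max\{F(0),\,pF(1)\}\le F\le K\le F(1),\qquad1\le h\le\min(\rho,1/p)^k .
\end{equation}
Let $\ell=\int_0^1(h-1)m^{-1}dp$, so that $0\le\ell\le C(\rho)$. By \eqref{evol},
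\begin{equation}\label{odes}
0\le(\log F(1))'\le2F(0)\le(\log F(0))',\qquad-F(1)\le\ell'=-F_p(1)\le-(\rho-1)F(0).
\end{equation}
In particular $\rho$ is non-increasing.

Since $|s+\operatorname{artanh}p|\le\ell$, positive upper and lower bounds for $F$ give a $C^2$ bound for $u=w+\log\cosh s$. They also keep the eigenvalues in a compact subset of $\Gamma_k^+$. The Krylov and Schauder estimates \cite{Lie} then control all derivatives.

The flow has a finite maximal time, by comparison with a sphere. By these estimates $F(1)\to\infty$ at that time. From \eqref{odes} we get $\int F(0)\,dt=\infty$ and $\int(\rho-1)F(0)\,dt<\infty$. Hence $\rho\to1$, and by \eqref{bounds} the metric becomes round after rescaling.

\subsection{Passage to the limit}
Initially $\rho=(1+\eps^{-2})^{1/2}$. Translate time and rescale so that $\rho=2$ and $F(0)=1$ at $t=0$. For $t\le0$, formulas \eqref{evol}, \eqref{bounds} and \eqref{odes} give
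\[
F\le2,\qquad K\ge e^{-4|t|},\qquad\ell\le C+2|t| .
\]
Since $F\le F(0)+2p$ on $[0,1]$,
\[
\int_0^1\frac{dp}{(F(0)+2p)^k}\le\int_0^1hK^{-k}dp\le e^{4k|t|}(1+C+2|t|).
\]
So $F(0)\ge c(t)>0$ and $\rho\le2/c(t)$, uniformly in $\eps$ and locally uniformly in $t$. It follows that the initial times tend to $-\infty$ as $\eps\to0$. A subsequence converges smoothly to an ancient solution $\hat g$, which we extend to its maximal time $\hat T$. It has all the properties above, and $\rho\ge2$ for $t\le0$.

Thus $\hat g$ is not round, so it is narrow and satisfies \eqref{thin}. The strong maximum principle in \eqref{Z} gives $F_{pp}>0$ for $|p|<1$. By \eqref{evol}, its function $h=\hat h$ has the following property:
\begin{equation}\label{hhat}
t\mapsto\hat h(0,t)\ \text{ is a decreasing bijection from }(-\infty,\hat T)\text{ onto }(1,\infty).
\end{equation}

As $t\to-\infty$ we have $\rho\to\infty$ by \eqref{bounds}, and $p\le F/F(1)\le p+1/\rho$ on $[0,1]$. The relation $F=p$ describes the soliton \eqref{soliton} with $a=1$. So \eqref{KF} shows that, near each pole, the curvatures of $F(1)\hat g(t)$ converge to those of the soliton, and the metrics converge locally in $C^2$.

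Finally, an isometry of $\hat g(t)$ is a M\"obius transformation that preserves the maximum and minimum sets of $F$. These are the poles and the equator, so the isometry group is $O(n)\times\mathbb Z_2$. This proves Theorem \ref{thm:exist}. \qed

\section{Uniqueness of the compact solution (proof of Theorem \ref{thm:main})}\label{sec:unique}

For two radial solutions on $\Sn$ put
\[
\phi=w_1^*-w_2^*,\qquad D=\phi-p\phi_p=\tfrac12\log(K_2/K_1).
\]
Since $\phi_{pp}=(h_1-h_2)/m$, the function $\phi$ is smooth on $[-1,1]$. From $\phi_t=F_2-F_1$, formula \eqref{F} and the mean value theorem,
\begin{equation}\label{phi}
\phi_t=a\,m\,\phi_{pp}+b\,(\phi-p\phi_p),
\end{equation}
with smooth positive coefficients $a$ and $b$. As for \eqref{Z}, the maximum principle needs no boundary condition at $p=\pm1$.

\subsection{Comparison with spheres}
We first verify the hypothesis $h\ge1$ of Lemma \ref{lem:comp}.

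\begin{lem}\label{lem:h}
A compact narrow solution satisfies $|t|\min K\to\infty$ as $t\to-\infty$, and $h\ge1$ everywhere.
\end{lem}
\begin{proof}
By \eqref{thin}, Lemma \ref{lem:lower} applies for large $|t_*|$ with $W=\omega(t_*)$, $a=e^{-2W}$, $b=0$ and $N=1$. It gives $|t|\gamma^\circ(t)\to\infty$. For $p\ge\frac12$ we have $K\ge c\gamma\ge c\gamma^\circ$, and the same holds at the other pole. For $|p|\le\frac12$ we have $K\ge\frac34e^{-2\omega}$. This proves the first claim.

Suppose that $h(p_0,t_0)<1$. Let the first solution be the given one, and let the second be a shrinking sphere. Changing its radius at time $t_0$ and its position adds an arbitrary affine function to $\phi(\cdot,t_0)$. Since $\phi_{pp}(p_0,t_0)<0$, we can arrange that $\phi(\cdot,t_0)$ takes the signs $-,+,-$ at three successive points.

By the maximum principle, each component of $\{\phi\ne0\}$ in $[-1,1]\times[t_*,t_0]$ meets $t=t_*$. Arcs of opposite sign cannot cross, so the pattern $-,+,-$ occurs at every $t_*<t_0$. Hence $\phi(\cdot,t_*)$ has a positive interior local maximum. There $D>0$, that is, $K_1<K_2=O(1/|t_*|)$. This contradicts the first claim.
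\end{proof}

\subsection{Nodal domains}

\begin{pro}\label{pro:nodal}
For two compact narrow solutions, every component $U$ of $\{K_1>K_2\}$ in $[0,1]\times(-\infty,0]$ meets the line $p=0$.
\end{pro}
\begin{proof}
Suppose that $U$ does not meet $p=0$.

We first show that $U$ is bounded in time if $\gamma_1^->\gamma_2^-$. Choose $a>\gamma_2^-$ and $\eps>0$ with $ae^{2\eps}=\gamma_1^-$. Let $q(w)$ be the function $1/p$ on the soliton of speed $a$. Differentiating \eqref{soliton} gives $q'=\frac ak\Theta(w,a)$, which is increasing. Since $\gamma_1\ge ae^{2\eps}$, we have $1/p_1\ge q(w+\eps)$ where $p_1>0$. So the interval $\{s:w_1\ge\omega_1-\eps\}$ has length at least
\[
\int_{\omega_1}^{\omega_1+\eps}q\,dw\ge\frac{a\eps^2}{2k}\,\Theta(\omega_1,a).
\]
On the other hand, $F_1$ is bounded at both poles for $t\le0$, by \eqref{gmono}. By concavity $w_1\le C(1+|t|)-|s|$, so the same interval has length at most $C(1+|t|)$.

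Thus $\Theta(\omega_1(t),a)\le N|t|$ for some $N$ and all $t\le-1$. For very negative $t$, Corollary \ref{cor:level} gives $\gamma_2<a<\gamma_1$ on $w\le\omega_1(t)$. This means that $K_1>K_2$ on all of $[0,1]$. So $U$ does not meet these time slices.

Now replace the second solution by its translate $K_2(p,t+\sigma)$. For small $\sigma>0$ the set
\[
U_\sigma=U\cap\{K_1(p,t)>K_2(p,t+\sigma)\}
\]
is not empty. By \eqref{evol} and Lemma \ref{lem:mono}, $K_2$ is non-decreasing in time, and strictly increasing at $p=0$, where $\beta=F$. Hence $\bar U_\sigma\subset\{p>0\}$, and $K_1(p,t)=K_2(p,t+\sigma)$ on the relative boundary of $U_\sigma$.

Pass to the coordinates $(w,t)$ of the first solution. On $\bar U_\sigma$ both $\gamma_1$ and the translated $\gamma_2$ are finite. We have $\gamma_1>\gamma_2$ in $U_\sigma$, with equality on its boundary. Moreover, either $\gamma_1^-\le\gamma_2^-$ or $\bar U_\sigma$ is compact. This contradicts Lemmas \ref{lem:comp} and \ref{lem:h}.
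\end{proof}

\begin{cor}\label{cor:even}
A compact narrow solution satisfies $K(p,t)=K(-p,t)$.
\end{cor}
\begin{proof}
The solution and its mirror image have the same $K$ at $p=0$. Apply Proposition \ref{pro:nodal} to them in both orders.
\end{proof}

Then $F$ is even by \eqref{KF}, so the equator $s=-w_p^*(0,t)$ does not move. We place it at $s=0$, so that $w^*$ is even.

\begin{lem}\label{lem:order}
Suppose that two compact narrow solutions satisfy $K_1(0,t_1)=K_2(0,t_1)$ and $h_1(0,t_1)<h_2(0,t_1)$. Then $K_1(\cdot,t_1)\le K_2(\cdot,t_1)$.
\end{lem}
\begin{proof}
At $(0,t_1)$ we have $\phi=\phi_p=0$ and $\phi_{pp}<0$, so $\phi_t<0$ by \eqref{phi}. Fix a small $p_1>0$. For all $t_0$ slightly less than $t_1$,
\[
\phi(0,t_0)>0>\phi(p_1,t_0).
\]
It suffices to prove that $D(\cdot,t_0)\ge0$ on $[p_1,1]$, since we can then let $t_0\to t_1$ and $p_1\to0$.

On $p>0$ the function $\psi=\phi/p$ satisfies
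\[
D=-p^2\psi_p,\qquad\psi_t=am\Big(\psi_{pp}+\frac2p\psi_p\Big)-bp\,\psi_p .
\]
By Sard's theorem, choose $\sigma\in(\psi(p_1,t_0),0)$ that is a regular value of $\psi$, of $\psi(\cdot,t_0)$ and of $\psi(1,\cdot)$. At the first point of $(0,p_1)$ where $\psi(\cdot,t_0)=\sigma$ we have $\psi_p<0$. Follow the level set backward in time from this point, as a graph $p=\pi(t)\in(0,1)$ along which $\psi_p<0$. Let $(t',t_0]$ be the maximal interval on which this is possible.

Suppose that $t'>-\infty$, and let $(p',t')$ be a limit point of the graph.
\begin{itemize}
\item If $0<p'<1$, maximality forces $\psi_p=0$ there. Then $\psi_t=am\psi_{pp}\ne0$, so near this point the level set lies in $\{t\le t'\}$. This is impossible.
\item If $p'=1$, then $\psi_t=-b\psi_p\ne0$. Again the nearby part of the level set in $\{p\le1\}$ lies in $\{t\le t'\}$.
\end{itemize}
Hence $\pi(t)\to0$ as $t\to t'$. The even function $\phi$ equals $\sigma\pi\le0$ on the parabolic boundary of the region $\{|p|\le\pi(t)\}$. The maximum principle then gives $\phi(0,t_0)\le0$, a contradiction.

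So the graph exists for all $t\le t_0$, and $D>0$ along it. A component of $\{D<0\}$ to its right could not meet $p=0$. By Proposition \ref{pro:nodal}, with $t_0$ as the origin of time, there is no such component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pass to the universal cover. By Propositions \ref{pro:wide}, \ref{pro:narrow} and \ref{pro:noncompact}, the solution is a round sphere, a steady soliton, or a compact narrow radial solution. Consider the last case.

Let $t_1$ be a time with $h(0,t_1)>1$. By \eqref{hhat} there is a unique $\hat t$ with $\hat h(0,\hat t)=h(0,t_1)$. For $\tau$ near $\hat t$, rescale $\hat g$ and translate it in time so that $\tau$ becomes $t_1$ and the two values of $K(0,t_1)$ agree. Lemma \ref{lem:order} gives one inequality between the two functions $K(\cdot,t_1)$ if $\tau<\hat t$, and the opposite one if $\tau>\hat t$. Letting $\tau\to\hat t$, we see that the functions coincide. They determine the metrics, so $g(t_1)=\lambda\hat g(\hat t)$ for some $\lambda>0$. By forward uniqueness,
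\[
g(t)=\lambda\,\hat g\big(\hat t+(t-t_1)/\lambda\big)\qquad\text{for }t\ge t_1 .
\]
By \eqref{thin}, $t_1$ can be taken arbitrarily negative. By \eqref{hhat}, the scale and the time shift in this formula are determined by any one time slice, so they do not depend on $t_1$. Thus $g$ is a rescaled time translate of $\hat g$.

It remains to consider quotients. By Proposition \ref{pro:top} they occur only in the compact case, where the deck group is a subgroup of $O(n+1)$ acting freely on $\Sn$. Since $n$ is even, this group is trivial or generated by the antipodal map.
\end{proof}

\end{document}
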